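# Synchronization and long-lived coherence in coupled ultracold gases beyond the hybrid approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two ultracold atomic clouds in a double well, which form a two-species bosonic Josephson junction. Simulations in which one cloud is forced to stay condensed have indicated that the coupling synchronizes the clouds and suppresses dephasing. We remove this constraint and prove both effects for the full many-body dynamics. A single cloud of $N$ atoms dephases after order $N^{1/2}$ Rabi periods. For equal intra- and interspecies interactions and opposite imbalances, the two clouds stay locked at the shot-noise level for all times, and their oscillations last for order $N^{3/2}$ periods. A small tilt and a matched amplitude raise this to $N^2$, still for unentangled coherent states. Entangled states reach any time $o(N^3)$, which is optimal among locked states. We derive the decay laws, treat unequal populations and squeezed states, and show that for stable in-phase oscillations only one value of the coupling changes the exponent $1/2$.

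## I. Introduction

Coupled oscillators often settle on a common rhythm [1]. The quantum version of this effect has mostly been studied in open systems, where damping selects the synchronized motion [2,3]. A closed system has no attractors. One must then explain both why its parts stay locked and why their common oscillation survives quantum fluctuations.

Bosonic Josephson junctions pose this problem in a simple form. Interactions make the frequency depend on the energy, so a condensate of $N$ atoms with a finite initial imbalance spreads along its classical orbit. At fixed mean-field parameters its oscillations collapse after order $N^{1/2}$ periods and the cloud fragments [4,5]. Proposed remedies for such dephasing include noise and periodic driving [6,7].

Qiu, Zambrini, Polls, Martorell and Juliá-Díaz [8] proposed a static remedy, contact with a second cloud. They treated one cloud quantum mechanically and the other as a classical condensate. For 30 quantum atoms they found numerically that the coupling synchronizes the clouds and keeps the first nearly condensed, an effect they named hybrid synchronization. Their second cloud cannot fragment by construction. This leaves open whether the protection exists in the many-body model, and how long it lasts. Fully quantum simulations have addressed measure synchronization in this junction [9], recently also in its chaotic regime [10], and synchronization with dissipation [11]. We know of no proof that the coupling improves the scaling of the coherence time.

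We start from several known facts. For species-independent interactions, the total Bloch vector has a conserved length and moves like that of a single species [12,13]. The counterflow mode then has the bare Rabi frequency in mean-field theory [12,14]. Nearly equal scattering lengths also slow the diffusion of the phase between two components [15,16]. These facts do not give the lifetime of a counterflow oscillation, which is set by quantum corrections.

Here we determine that lifetime with both clouds quantized. The main result, Theorem 2, shows that the coupling raises it from $N^{1/2}$ to $N^{3/2}$, and to $N^2$ with a suitable tilt and preparation. We also prove synchronization for all times and identify the couplings at which the protection found in Ref. [8] survives exact treatment.

Section II introduces the model and reduces its dynamics to a distribution of frequencies. Section III treats dephasing and synchronization, and Sec. IV concludes. The Appendix contains the proof for general coupling.

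## II. Model

Bosons of two species, $\alpha=a,b$, occupy two modes $L$ and $R$. Each cloud is a spin $j_\alpha=N_\alpha/2$, with $S^a_z=(a_L^\dagger a_L-a_R^\dagger a_R)/2$ and $S^a_x=(a_L^\dagger a_R+a_R^\dagger a_L)/2$, and likewise for $b$. Write $\mathbf S=\mathbf S^a+\mathbf S^b$ and $N=N_a$. Both species have tunneling amplitude $J$ and self-interaction $U>0$. In units $\hbar=2J=1$, and up to a constant,

$$
H=-S_x+\frac{\Lambda}{N}\left[(S_z^a)^2+(S_z^b)^2\right]+\frac{2\Lambda_{ab}}{N}S_z^aS_z^b+\frac{\eta}{\sqrt N}S_z , \tag{1}
$$

where $\Lambda=NU/2J$ and $\Lambda_{ab}=NU_{ab}/2J$. The last term is a tilt between the wells. For $\eta=0$ this is the Hamiltonian of Ref. [8] before any approximation.

The imbalances are $\hat z_\alpha=S_z^\alpha/j_\alpha$, and the condensed fraction of $a$ is $n_1=\frac12(1+|\langle\mathbf S^a\rangle|/j_a)$. All limits are $N\to\infty$ at fixed $\Lambda$, $\Lambda_{ab}$, $\eta$ and $N_b/N_a$. We say that $a$ *remains condensed up to* $T_N$ if $n_1\to1$ uniformly on $[0,T_N]$. Throughout, $\tau>0$ is an arbitrary constant.

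At $\eta=0$, exchanging $L$ and $R$ for species $b$ reverses the signs of $\hat z_b$ and $\Lambda_{ab}$. The in-phase preparation of Ref. [8] at $\Lambda_{ab}=-\Lambda$ is therefore equivalent to an antiphase preparation at $\Lambda_{ab}=\Lambda$, where all scattering lengths are equal. We use the second form, and set $\Lambda_{ab}=\Lambda$ in the rest of this section.

### A. Fully quantum description of the system

Define $\hat S$ by $\mathbf S^2=\hat S(\hat S+1)$, and put $\hat\ell=\hat S-S_x\ge0$ and $Z=S_z/\sqrt N$. Then

$$
H=-\hat S+K,\qquad K=\hat\ell+\Lambda Z^2+\eta Z . \tag{2}
$$

Both $\hat S$ and $K$ are conserved. Hence

$$
\kappa=\langle\hat\ell\rangle_t+\Lambda\left\langle (Z+\eta/2\Lambda)^2\right\rangle_t \tag{3}
$$

does not depend on time. We shall also use

$$
S_y^2+S_z^2=\hat S+2\hat S\hat\ell-\hat\ell^2\le \hat S(2\hat\ell+1). \tag{4}
$$

Each multiplet $S$ occurs once. We identify its basis $|S,\ell\rangle$ with oscillator levels through the Holstein–Primakoff representation [17],

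$$
S_z-iS_y=\sqrt{2S-\hat\ell}\;\beta,\qquad \hat\ell=\beta^\dagger\beta,\qquad \beta=(q+ip)/\sqrt2 . \tag{5}
$$

As $S\to\infty$, $(S_z,S_y,\hat\ell)/\sqrt S\to(q,-p,0)$ on vectors with finitely many quanta. Convergence of self-adjoint operators on a common core implies strong convergence of their resolvents and unitary groups [18]. We refer to this limit as the *contraction*.

Let $E_{S,k}$ and $v_{S,k}$, $k=0,1,\dots$, be the ordered eigenvalues and the eigenvectors of $H$ in multiplet $S$. Their large-spin expansion is standard [19]. We need it with a controlled remainder.

**Lemma 1.** Fix $k$ and $M$. There are smooth functions $\varepsilon_{k,n}$ such that, uniformly for $s=S/N$ in a compact subset of $(0,\infty)$,

$$
E_{S,k}=-S+\sum_{n=0}^{M-1}N^{-n}\varepsilon_{k,n}(s)+O(N^{-M}).
$$

The leading function is

$$
\varepsilon_k\equiv\varepsilon_{k,0}=\left(k+\tfrac12\right)\nu(s)-\tfrac12-\frac{\eta^2s}{2\nu(s)^2},\qquad \nu(s)=\sqrt{1+2\Lambda s}. \tag{6}
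$$

With suitable phases, $v_{S,k}$ converges uniformly to the $k$th eigenvector of

$$
K_0=\tfrac12\left[p^2+\nu(s)^2q^2-1\right]+\eta\sqrt s\,q .
$$

*Proof.* Extend $K$ to the whole oscillator space by setting the square root in Eq. (5) to zero for $\ell>2S$. The added states decouple and have $K=\ell>2S$. Taylor's formula gives $K=\sum_{n<M}N^{-n}K_n(s)+O(N^{-M})$ on rapidly decreasing vectors. Each $K_n$ is a polynomial in $q,p$ with coefficients smooth in $s$.

Along any sequence with $s$ convergent, the resolvents of $K$ thus converge strongly to that of $K_0$. Since $K+\eta^2/4\Lambda\ge\hat\ell$, they are uniformly small on states with large $\ell$, so they converge in norm. The eigenvalues (6) of $K_0$ are simple. The $k$th eigenvalue and eigenvector therefore converge, uniformly by compactness.

The reduced resolvent of $K_0$ preserves rapid decrease and is smooth in $s$. Rayleigh–Schrödinger theory then gives smooth coefficients $\varepsilon_{k,n}$ and an approximate eigenvector with residual $O(N^{-M})$. Some eigenvalue of $K$ lies within this distance, and by the preceding step it is the $k$th. ∎

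To describe counterflow, fix angles $\theta_a,\theta_b\in(0,\pi/2)$ with $j_a\sin\theta_a=j_b\sin\theta_b$, and let

$$
\mathbf u_a=(\cos\theta_a,0,\sin\theta_a),\qquad \mathbf u_b=(\cos\theta_b,0,-\sin\theta_b).
$$

Put $S_0=Ns_0=j_a\cos\theta_a+j_b\cos\theta_b$, $\nu=\nu(s_0)$, and $X=S^a_z-iS^a_y$. We call a sequence of initial states *locked* if

$$
\langle\hat\ell\rangle_0=O(1),\qquad \hat S/N\to s_0\ \text{in probability},\qquad \langle X\rangle_0/j_a\to\sin\theta_a .
$$

Let $c_{S,k}$ be the initial amplitudes in the eigenbasis, and define

$$
\Phi(t)=\sum_{S,k}|c_{S,k}|^2e^{-i\omega_{S,k}t},\qquad \omega_{S,k}=E_{S,k}-E_{S+1,k}. \tag{7}
$$

The top multiplet, whose weight tends to zero, is omitted.

**Lemma 2.** For locked states, uniformly over all real $t$,

$$
\langle S_x^a\rangle_t/j_a=\cos\theta_a+o(1),\qquad \langle X\rangle_t/j_a=\sin\theta_a\,\Phi(t)+o(1).
$$

Thus $|\Phi|$ is the visibility of the oscillation, and

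$$
n_1(t)=\tfrac12\left[1+\sqrt{\cos^2\theta_a+\sin^2\theta_a\,|\Phi(t)|^2}\right]+o(1). \tag{8}
$$

*Proof.* By Eq. (4), $\kappa=O(1)$, so $\langle\hat\ell\rangle_t$ is bounded uniformly in $t$. The distribution of $\hat S$ is conserved. Hence $\|(\mathbf S/N-s_0\mathbf e_x)\psi_t\|\to0$ uniformly. The identity $2\mathbf S^a\cdot\mathbf S=\mathbf S^2+j_a(j_a+1)-j_b(j_b+1)$ and the law of cosines give the first claim.

With suitable phases for the multiplets, the standard matrix elements of a vector operator [20] read

$$
\begin{aligned}
X|S,\ell\rangle={}&A_S\sqrt{(2S-\ell+1)(2S-\ell+2)}\,|S+1,\ell\rangle\\
&+B_S\sqrt{\ell(2S-\ell+1)}\,|S,\ell-1\rangle-A_{S-1}\sqrt{\ell(\ell-1)}\,|S-1,\ell-2\rangle .
\end{aligned}
$$

Here $B_S=\frac12+[j_a(j_a+1)-j_b(j_b+1)]/[2S(S+1)]$, and $A_S\ge0$ is given by

$$
A_S^2=\frac{[(j_a+j_b+1)^2-(S+1)^2]\,[(S+1)^2-(j_a-j_b)^2]}{4(S+1)^2(2S+1)(2S+3)} .
$$

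By Heron's formula, $2SA_S$ is asymptotically the height of the triangle with base $S$ and sides $j_a,j_b$. At $S=S_0$ this height is $j_a\sin\theta_a$. For bounded $\ell$ the other two terms are $O(\sqrt N)$. As $X/j_a$ is bounded, we obtain, uniformly in $t$,

$$
\langle X\rangle_t/j_a=\sin\theta_a\langle W\rangle_t+o(1),\qquad W|S,\ell\rangle=|S+1,\ell\rangle . \tag{9}
$$

By the min–max principle the $k$th eigenvalue of $K+\eta^2/4\Lambda$ is at least $k$, so $\sum k|c_{S,k}|^2\le\kappa$. Discarding $k>k_0$ therefore costs $O(k_0^{-1/2})$ in norm at every time. For $k,k'\le k_0$, Lemma 1 gives $\langle v_{S+1,k'}|W|v_{S,k}\rangle\to\delta_{kk'}$. Letting $N\to\infty$ and then $k_0\to\infty$,

$$
\langle W\rangle_t=\sum_{S,k}\overline{c_{S+1,k}}\,c_{S,k}\,e^{-i\omega_{S,k}t}+o(1).
$$

At $t=0$ the left side tends to one. Consequently

$$
\sum_{S,k}|c_{S+1,k}-c_{S,k}|^2\to0, \tag{10}
$$

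and the Cauchy–Schwarz inequality lets us replace $c_{S+1,k}$ by $c_{S,k}$. ∎

### B. Initial states

Prepare each cloud separately in a squeezed vacuum of its own Holstein–Primakoff boson about $\mathbf u_\alpha$, truncated at $N_\alpha$ quanta and normalized. Its transverse spin variances are asymptotically $j_\alpha\lambda_\alpha/2$ in the $xz$ plane and $j_\alpha/2\lambda_\alpha$ along $y$. The value $\lambda_\alpha=1$ gives a coherent state. We choose

$$
\lambda_\alpha=\frac{1}{\mu\cos\theta_\alpha},\qquad \mu>0, \tag{11}
$$

and then apply the small rotation $\exp(-i\eta S_y/\nu^2\sqrt N)$. The result is a product state of the two clouds. For $N_a=N_b$, $\theta_a=\theta_b=\theta$ and $\mu=1/\cos\theta$, it is a pair of coherent states.

**Lemma 3.** These states are locked. Under the weights $|c_{S,k}|^2$, the pair $\xi=(S-S_0)/\sqrt N$ and $k$ converges in law to independent variables. The limit of $\xi$ is a centered Gaussian with variance

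$$
\sigma^2=\sum_\alpha\frac{j_\alpha\lambda_\alpha\sin^2\theta_\alpha}{2N}.
$$

The limit of $k$ takes only even values, with probabilities

$$
P_k=\binom{k}{k/2}\frac{\tanh^kr}{2^k\cosh r},\qquad e^{2r}=\nu/\mu .
$$

*Proof.* We have $\langle S_x\rangle=S_0+O(1)$ and $\langle\mathbf S^2\rangle=S_0^2+O(N)$. Thus $\langle\hat S\rangle\le S_0+O(1)$ and $\langle\hat\ell\rangle=O(1)$. Since $S_x$ has variance $O(N)$, the variable $\xi$ is tight. The condition on $X$ holds by construction.

Consider the state before the rotation, and apply the contraction to each cloud. The characteristic function of $(S_x-S_0,S_y,S_z)/\sqrt N$ tends to that of a centered Gaussian, with variances $\sigma^2$, $\mu s_0/2$ and $s_0/2\mu$. The only possible covariance is between $x$ and $z$. It is proportional to $\lambda_b\cos\theta_b-\lambda_a\cos\theta_a$, which vanishes.

Now apply the contraction to the total-spin multiplets, which is allowed because $\xi$ and $\ell$ are tight. Up to $o(1)$ and a rescaling of arguments, the same characteristic function is $\langle e^{iu\xi}e^{i(vq+wp)}\rangle$. The oscillator operators $\mathrm{Tr}_S(e^{iu\xi}|\psi\rangle\langle\psi|)$ are precompact in trace norm, since $\langle\hat\ell\rangle$ is bounded. A trace-class operator is determined by its Weyl characteristic function. They therefore converge to $e^{-\sigma^2u^2/2}|g\rangle\langle g|$, where $g$ is the pure Gaussian with $\langle q^2\rangle=1/2\mu$ and $\langle p^2\rangle=\mu/2$.

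The rotation commutes with $\hat S$ and contracts to the translation that centers $g$ on the minimum of $K_0$. The ground state of $K_0$ has position variance $1/2\nu$. Relative to it, $g$ is a squeezed vacuum with $e^{2r}=\nu/\mu$, whose number distribution is $P_k$. Lemma 1 transfers this to the exact eigenbasis. ∎

## III. Coupled quantum dynamics

### A. From dephasing to coherent evolution

We begin with the configuration of Ref. [8] at arbitrary $\Lambda_{ab}$. Let $N_a=N_b$ and $\eta=0$, and start both clouds in the coherent state along $\mathbf u(0)=(\cos\theta,0,\sin\theta)$. Their common mean-field direction $\mathbf u=(x,y,z)$ obeys

$$
\dot{\mathbf u}=(-1,0,\Lambda_+z)\times\mathbf u,\qquad \Lambda_+=\Lambda+\Lambda_{ab}.
$$

Assume that the energy $\mathcal E=-x+\Lambda_+z^2/2$ satisfies $|\mathcal E|<1$. The motion is then periodic and not self-trapped, with frequency $\Omega(\mathcal E)$. Call the orbit *stable* if the linearized equation for the difference of the two Bloch vectors has a monodromy matrix with trace in $(-2,2)$.

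**Theorem 1.** For a stable orbit, uniformly for $0\le t\le\tau\sqrt N$, we have $\langle(\hat z_a-\hat z_b)^2\rangle_t\to0$ and

$$
\frac{\langle\mathbf S^a\rangle_t}{j_a}=\mathbb E\,\mathbf u\!\left(t+\frac{\gamma\,\zeta\,t}{\Omega\sqrt N}\right)+o(1),\qquad \gamma=\frac{|\Omega'(\mathcal E)|\,|\dot{\mathbf u}(0)|}{\sqrt2}, \tag{12}
$$

where $\zeta$ is a standard normal variable. The rate $\gamma$ vanishes if and only if $\Lambda_{ab}=-\Lambda$. Equation (12) also holds for a single uncoupled cloud, with $\Lambda_+=\Lambda$, with $\gamma$ multiplied by $\sqrt2$, and without the stability assumption.

The proof is in the Appendix. If $\gamma>0$, Eq. (12) averages distinct unit vectors, so $n_1$ drops by a finite amount at $t\sim\sqrt N/\gamma$. The clouds stay synchronized, but they dephase together.

The point $\Lambda_{ab}=\Lambda$, used in Fig. 1(c) of Ref. [8], needs no stability assumption. The in-phase state has maximal total spin, so the mixture is exactly one junction of $2N$ atoms with nonlinearity $2\Lambda$. It too dephases on the scale $\sqrt N$.

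Near $\Lambda_{ab}=-\Lambda$ the rate is small:

$$
\gamma=\frac{|\Lambda+\Lambda_{ab}|\sin\theta}{2\sqrt2}+O(\Lambda_+^2). \tag{13}
$$

The orbit is stable there unless $2\sqrt{1+2\Lambda\cos\theta}$ is an integer. We now treat this coupling itself, in its antiphase form.

**Theorem 2.** Let $\Lambda_{ab}=\Lambda$, and start from a product state of Sec. II B.

(a) If $\eta=0$, then uniformly for $0\le t\le\tau N^{3/2}$,

$$
\Phi(t)=e^{-it}\sum_{k\ \mathrm{even}}P_k\exp\!\left[i\left(k+\tfrac12\right)\frac{\Lambda t}{\nu N}-(2k+1)^2\frac{t^2}{t_1^2}\right]+o(1),\qquad t_1=\frac{2\sqrt2\,\nu^3}{\sigma\Lambda^2}N^{3/2}. \tag{14}
$$

(b) If $\mu=\nu$ and $\eta^2=\Lambda\nu^3/4$, then uniformly for $0\le t\le\tau N^2$,

$$
|\Phi(t)|=\left[1+(t/t_2)^2\right]^{-1/4}+o(1),\qquad t_2=\frac{2\nu^5}{3\Lambda^3\sigma^2}N^2. \tag{15}
$$

In particular, in case (b) the cloud remains condensed up to every time $o(N^2)$.

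*Proof.* Lemma 1 with $M=3$ gives

$$
\omega_{S,k}=1-N^{-1}\varepsilon_k'(s)-N^{-2}g_k(s)+O(N^{-3}),
$$

with $g_k$ smooth. At $s=s_0$, Eq. (6) yields

$$
\varepsilon_k''=-\left(k+\tfrac12\right)\frac{\Lambda^2}{\nu^3}+\frac{2\eta^2\Lambda}{\nu^6},\qquad 
\varepsilon_k'''=3\left(k+\tfrac12\right)\frac{\Lambda^3}{\nu^5}-\frac{12\eta^2\Lambda^2}{\nu^8}. \tag{16}
$$

By Lemma 3 we may restrict to bounded $k$ and $\xi$.

In case (a),

$$
\omega_{S,k}=1-\left(k+\tfrac12\right)\left[\frac{\Lambda}{\nu N}-\frac{\Lambda^2\xi}{\nu^3N^{3/2}}\right]+O(N^{-2}).
$$

The remainder times $t$ tends to zero. Characteristic functions converge uniformly on compact sets, so averaging over the Gaussian $\xi$ gives Eq. (14).

In case (b), $P_0=1$, $\varepsilon_0''=0$ and $\varepsilon_0'''=-3\Lambda^3/2\nu^5$. With $\Delta S=S-S_0$,

$$
\omega_{S,0}=\text{const}+\frac{3\Lambda^3(\Delta S)^2}{4\nu^5N^3}+O\!\left(\frac{|\Delta S|^3}{N^4}+\frac{1+|\Delta S|}{N^3}\right). \tag{17}
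$$

For $\Delta S=O(\sqrt N)$ the remainder is $O(N^{-5/2})$. Equation (15) follows from $|\mathbb E\,e^{-ia\zeta^2}|=(1+4a^2)^{-1/4}$. ∎

The mechanism is visible in Eq. (6). In counterflow the total population of each well is static, and the mean-field nonlinearity cancels. What remains is the zero-point energy of the total-density mode, which is of order one rather than $N$. The tilt adds a polarization energy of opposite curvature in $S$, and at the stated value the two curvatures cancel.

For $t=o(N^{3/2})$, summing Eq. (14) gives

$$
|\Phi(t)|=\left[1+\sinh^2(2r)\sin^2\frac{\Lambda t}{\nu N}\right]^{-1/4}+o(1). \tag{18}
$$

The visibility has periodic dips, but its limit stays at or above $(\cosh2r)^{-1/2}$. Take the parameters of Ref. [8]: coherent states with $\sin\theta=0.4$ and $\Lambda=1$, at their $\Lambda_{ab}=-1$. Equations (8) and (18) then give $|\Phi|>0.955$ and $n_1>0.996$ in the large-$N$ limit. Complete dephasing corresponds to $n_1\approx0.958$.

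The dips vanish when $\mu=\nu$. For two coherent clouds of equal size this condition reads

$$
\Lambda=\frac{\sin^2\theta}{2\cos^3\theta}. \tag{19}
$$

It has exactly one solution for each $\Lambda>0$, for example $\sin\theta\approx0.754$ at $\Lambda=1$. The $N^2$ law therefore requires neither squeezing nor initial entanglement.

### B. Synchronization at all times

For a symmetric preparation the mean imbalances agree up to sign even without coupling, so their correlation is not informative in the exact model. Following Ref. [3], we use the mean-square mismatch, which tests synchronization in individual measurements.

**Theorem 3.** Let $\Lambda_{ab}=\Lambda$. For all atom numbers, all initial states and all $t$,

$$
\left\langle\left(N_a\hat z_a+N_b\hat z_b+\eta\sqrt N/\Lambda\right)^2\right\rangle_t\le\frac{4N\kappa}{\Lambda},\qquad 
\left\langle(S_y^a+S_y^b)^2\right\rangle_t\le(j_a+j_b)(2\kappa+1).
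$$

For locked states $\kappa=O(1)$, so both the imbalances and the currents are locked at the shot-noise level. For $N_a=N_b$, $\eta=0$ and coherent states with imbalances $\pm\sin\theta$,

$$
\left\langle(\hat z_a+\hat z_b)^2\right\rangle_t\le\frac2N\left[\cos^2\theta+\frac{1-\cos\theta}{\Lambda\cos\theta}\right]. \tag{20}
$$

*Proof.* Both terms of Eq. (3) are nonnegative. This gives the first bound, and Eq. (4) gives the second. For the coherent states, $\langle Z^2\rangle_0=\frac12\cos^2\theta$, $\langle S_x\rangle_0=S_0=N\cos\theta$ and $\langle\mathbf S^2\rangle_0=S_0^2+N$. By convexity,

$$
(S_0+\langle\hat\ell\rangle_0)(S_0+\langle\hat\ell\rangle_0+1)\le S_0^2+N .
$$

Hence $\langle\hat\ell\rangle_0\le(1-\cos\theta)/(2\cos\theta)$, which gives Eq. (20). ∎

The first term of Eq. (20) is the initial shot noise. For $\sin\theta=0.4$ and $\Lambda=1$, the mismatch never exceeds it by more than 11%, at $N=30$ as at any other size. For uncoupled clouds the mismatch equals $2\,\mathrm{Var}\,\hat z_a$, which becomes of order one on the scale $\sqrt N$.

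#### 1. Effect of unequal populations

Theorems 2 and 3 hold for every fixed ratio $N_b/N_a$. The clouds then oscillate with amplitudes inversely proportional to their sizes.

Two coherent clouds of different sizes do not satisfy Eq. (11), but the proof of Lemma 3 still applies to the oscillator marginal. At $\eta=0$ it is a mixed Gaussian. Relative to the ground state of $K_0$, its variances are multiplied by

$$
V_1=\frac{\nu}{S_0}\sum_\alpha j_\alpha\cos^2\theta_\alpha,\qquad V_2=\frac{j_a+j_b}{\nu S_0}.
$$

For $t=o(N^{3/2})$ only this marginal matters, and $|\Phi|=|\langle e^{i\phi(2k+1)}\rangle|+o(1)$ with $\phi=\Lambda t/2\nu N$. In normal-mode quadratures, the Weyl symbol of $e^{i\phi(2k+1)}$ is $\sec\phi\,\exp[i\tan\phi\,(q^2+p^2)]$. Its Gaussian average gives

$$
|\Phi(t)|=\prod_{i=1,2}\left(\cos^2\phi+V_i^2\sin^2\phi\right)^{-1/4}+o(1).
$$

Again the visibility stays bounded away from zero and returns periodically to one. Equation (18) is the case $V_{1,2}=e^{\pm2r}$.

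#### 2. Initially squeezed and entangled states

Squeezing removes the restriction (19). For any amplitude, interaction and population ratio, the widths $\lambda_\alpha=1/(\nu\cos\theta_\alpha)$ give the $N^2$ law. For $N_a=N_b$, $\sin\theta=0.4$ and $\Lambda=1$, this is about 1.9 dB of number squeezing. Entanglement between the clouds gives almost one further power of $N$.

**Theorem 4.** Let $\Lambda_{ab}=\Lambda$.

(a) If $\eta^2=\Lambda\nu^3/4$, then for every $T_N=o(N^3)$ there are locked states that remain condensed up to $T_N$.

(b) For any fixed $\eta$ and $c>0$, no locked sequence remains condensed up to $cN^3$.

*Proof.* (a) Take $c_{S,k}\propto\delta_{k0}\exp[-(S-S_0)^2/4D^2]$ with $1\ll D\le\sqrt N$. The lowest eigenvalue of $K$ is at most its value $\Lambda S/2N$ in $|S,0\rangle$, so $\langle\hat\ell\rangle=O(1)$. Also $\langle W\rangle_0\to1$. Equation (9), whose proof uses only the first two locking conditions, then gives the third.

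Equation (17) yields Eq. (15) with $t_2=2\nu^5N^3/(3\Lambda^3D^2)$, uniformly for $t\le\tau t_2$. Indeed, the neglected phases are $O(D/N+1/D)$. Choose $D\to\infty$ so slowly that $T_ND^2/N^3\to0$.

(b) Suppose that $|\Phi|\to1$ uniformly on $[0,T]$, with $T=cN^3$. For two independent frequencies $\omega,\omega'$ drawn with the weights $|c_{S,k}|^2$,

$$
\frac1T\int_0^T|\Phi|^2dt=\mathbb E\,\frac{\sin[(\omega-\omega')T]}{(\omega-\omega')T}\to1 .
$$

Thus $\omega$ lies within $o(N^{-3})$ of a constant with probability tending to one. By Eq. (10), the weights are asymptotically invariant under $S\to S+1$. Along a subsequence there are therefore a fixed $k$ and values $S/N\to s_0$ for which $\omega_{S,k}$, $\omega_{S+1,k}$ and $\omega_{S+2,k}$ agree to $o(N^{-3})$.

By Lemma 1 with $M=4$, their first and second differences are $-N^{-2}[\varepsilon_k''+o(1)]$ and $-N^{-3}[\varepsilon_k'''+o(1)]$. Both derivatives must then vanish. But Eq. (16) gives

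$$
\varepsilon_k'''+\frac{6\Lambda}{\nu^2}\,\varepsilon_k''=-3\left(k+\tfrac12\right)\frac{\Lambda^3}{\nu^5}\ne0 ,
$$

a contradiction. ∎

## IV. Conclusion

A second cloud can protect a Josephson oscillation without being assumed condensed. At equal interactions, counterflowing clouds remain synchronized for all times. Their oscillations last for order $N^{3/2}$ periods, or $N^2$ with a matched product state and a small tilt, compared with $N^{1/2}$ for one cloud. Entangled states approach the limit $N^3$.

The exact protection is more selective than the hybrid model suggests. For stable in-phase motion it changes the exponent only at $\Lambda_{ab}=-\Lambda$. At a small fixed mismatch the lifetime is proportional to $\sqrt N/|\Lambda+\Lambda_{ab}|$.

The decay laws are asymptotic in $N$, whereas Theorem 3 holds at every size. We have not treated the crossover in which the mismatch decreases with $N$, unstable orbits at general coupling, atom loss, or modes beyond the lowest two.

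## Appendix: Proof of Theorem 1

The Gaussian form of the collapse is familiar from wave-packet theory [5]. To control it up to $t\sim\sqrt N$ with two degrees of freedom, we construct approximate ladder operators using the coherent-state calculus [21].

**Operator calculus.** Let $j=N/2$, and let $\Pi$ project on the product of coherent states at $(\mathbf u_a,\mathbf u_b)\in S^2\times S^2$. Define $T_F=[(N+1)/4\pi]^2\int F\,\Pi$. Then $\|T_F\|\le\sup|F|$, and $\langle T_F\rangle$ is the average of $F$ over the Husimi distribution.

Let $\Delta$ be the Laplacian on $S^2\times S^2$, and $L^\alpha_\rho=(\mathbf e_\rho\times\mathbf u_\alpha)\cdot\nabla_\alpha$ for $\rho=x,y,z$. We have

$$
i[S^\alpha_\rho,T_F]=T_{L^\alpha_\rho F},\qquad \tfrac12\{S^\alpha_\rho,T_F\}=T_G,\qquad G=\tfrac{N+1}{2}u^\alpha_\rho F-\tfrac14[\Delta,u^\alpha_\rho]F . \tag{A1}
$$

The first identity is rotational covariance. The second follows by integrating $\frac12\{S^\alpha_\rho,\Pi\}=ju^\alpha_\rho\Pi+\frac12\nabla u^\alpha_\rho\cdot\nabla\Pi$ by parts. That formula is immediate for one atom and extends to $N$ atoms by the product rule.

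With $\Lambda_{aa}=\Lambda_{bb}=\Lambda$, the classical energy is $h=-x_a-x_b+\frac12\sum\Lambda_{\alpha\alpha'}z_\alpha z_{\alpha'}$. Its flow is generated by

$$
\mathcal V=-L^a_x-L^b_x+\mathcal V_1,\qquad \mathcal V_1=\sum\Lambda_{\alpha\alpha'}z_\alpha L_z^{\alpha'}.
$$

Since $\Delta$ commutes with every $L^\alpha_\rho$, Eq. (A1) gives exactly $i[H,T_F]=T_{\mathcal LF}$, where

$$
\mathcal L=\mathcal V-\frac{1}{2N}[\Delta,\mathcal V]+\frac1N\mathcal V_1 .
$$

Put $\widehat F=T_{F-\Delta F/2N}$, and write $\|\cdot\|_k$ for the $C^k$ norm. The third-order terms of order $1/N$ in the commutator combine into the correction of $\mathcal VF$. Using Eq. (A1) also for the product, we obtain in operator norm

$$
i[H,\widehat F]=\widehat{\mathcal VF}+O(\varrho),\qquad \widehat F\,H/j=\widehat{hF}+O(\varrho),\qquad \varrho=\frac{\|F\|_1}{N}+\frac{\|F\|_4}{N^2}. \tag{A2}
$$

**Coordinates near the orbit.** Use the normalized midpoint $\mathbf m$ of the two Bloch vectors and their difference $\mathbf d$. Let $\vartheta(\mathbf m)$ be the angle variable of the in-phase motion, with $\vartheta=0$ initially.

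Let $\mathsf M(\mathbf m)$ be the monodromy matrix of the linearized equation for $\mathbf d$, based at $\mathbf m$. The linearized flow preserves area, and $|\mathrm{tr}\,\mathsf M|<2$ near the orbit. For one choice of sign, the quadratic form $\pm\,\mathbf d\wedge\mathsf M\mathbf d$ is therefore positive definite and invariant under that flow. With $h_0$ the initial energy, set

$$
Q=\pm\,\mathbf d\wedge\mathsf M\mathbf d+(h-h_0)^2 .
$$

This smooth function is comparable to the squared distance from the orbit. Exchange of the species reverses $\mathbf d$ and commutes with the flow, so odd orders in $\mathbf d$ are absent. Using $h=2\mathcal E(\mathbf m)+O(|\mathbf d|^2)$, we find

$$
\mathcal VQ=O(Q^2),\qquad \mathcal V\vartheta=\Omega+\tfrac12\Omega'(h-h_0)+O(Q).
$$

**Ladder operators.** Choose a smooth cutoff $0\le\chi\le1$, equal to one on $[0,1]$ and zero beyond $2$. For each fixed integer $n$ put

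$$
F_n=e^{in\vartheta}\chi(Q/\delta),\qquad \delta=N^{-2/3}.
$$

Then $\|F_n\|_k=O(\delta^{-k/2})$, so $\varrho=O(N^{-2/3})$. Moreover,

$$
\mathcal VF_n=in\left[\Omega+\tfrac12\Omega'(h-h_0)\right]F_n+R,\qquad \|R\|_0=O(\delta),\quad \|R\|_2=O(1).
$$

Define $\widehat\Omega=\Omega+\frac12\Omega'(H/j-h_0)$. Equation (A2) gives $i[H,\widehat F_n]=in\widehat F_n\widehat\Omega+O(N^{-2/3})$. Since $\widehat\Omega$ commutes with $H$, integration yields

$$
e^{iHt}\widehat F_ne^{-iHt}=\widehat F_ne^{in\widehat\Omega t}+O(tN^{-2/3}).
$$

We may replace $\widehat F_n$ by $T_{F_n}$ at a cost $O(N^{-1/3})$. The initial Husimi distribution has width $N^{-1/2}\ll\delta^{1/2}$, so $\langle T_{F_n}\rangle_0\to1$. As $\|T_{F_n}\|\le1$, this implies $\|T_{F_n}^\dagger\psi_0-\psi_0\|\to0$. Hence, uniformly for $t\le\tau\sqrt N$,

$$
\langle T_{F_n}\rangle_t=\langle e^{in\widehat\Omega t}\rangle_0+o(1).
$$

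Under the contraction about $\mathbf u(0)$, the operator $(H-jh_0)/\sqrt j$ becomes linear in the quadratures. Its vacuum variance is $|\nabla h|^2/2=|\dot{\mathbf u}(0)|^2$. Therefore

$$
\langle T_{F_n}\rangle_t=\exp\left(in\Omega t-\frac{n^2\gamma^2t^2}{2N}\right)+o(1).
$$

The case $n=0$ shows that the Husimi distribution stays concentrated on the orbit. The other values of $n$ identify its distribution along the orbit. By Eq. (A1), fixed polynomials in $\mathbf S^\alpha/j$ equal the corresponding $T_F$ up to $O(1/N)$. This proves synchronization and Eq. (12).

For a single cloud the same argument runs on one sphere, with $Q=(\mathcal E-\mathcal E_0)^2$. The variance of the frequency is then twice as large.

**Vanishing of the rate.** For $\Lambda_+=0$ the frequency is identically one. Otherwise

$$
\ddot z=-(1-\Lambda_+\mathcal E)z-\tfrac12\Lambda_+^2z^3,
$$

and for $|\mathcal E|<1$ the solution is proportional to $\mathrm{cn}(\sqrt w\,t\,|\,m)$ [22], with

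$$
w^2=1-2\Lambda_+\mathcal E+\Lambda_+^2,\qquad m=\frac{\Lambda_+^2-(w-1)^2}{4w}\in(0,1).
$$

The period is $4\mathsf K(m)/\sqrt w$, where $\mathsf K$ is the complete elliptic integral. Its integral representation gives $0<d\ln\mathsf K/dm\le1/[2(1-m)]$. Also,

$$
\frac{dm}{dw}=\frac{1-\Lambda_+^2-w^2}{4w^2}<\frac{(1+w)^2-\Lambda_+^2}{4w^2}=\frac{1-m}{w}.
$$

The logarithm of the period thus has a strictly negative derivative in $w$. Since $dw/d\mathcal E=-\Lambda_+/w\ne0$, we conclude that $\gamma>0$. Expanding the period gives $\Omega=1-\Lambda_+\mathcal E/2+O(\Lambda_+^2)$, and hence Eq. (13).

Finally, at $\Lambda_+=0$ the linearized equations are $\dot d_z=-d_y$ and $\dot d_y=(1+2\Lambda\cos\theta)d_z$. The monodromy trace is $2\cos(2\pi\sqrt{1+2\Lambda\cos\theta})$. Continuity gives the stability statement after Eq. (13). ∎

## References

[1] A. Pikovsky, M. Rosenblum, and J. Kurths, *Synchronization: A Universal Concept in Nonlinear Sciences* (Cambridge University Press, 2001).

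[2] P. Solanki *et al.*, arXiv:2607.19328.

[3] A. Mari, A. Farace, N. Didier, V. Giovannetti, and R. Fazio, Phys. Rev. Lett. **111**, 103605 (2013).

[4] G. J. Milburn, J. Corney, E. M. Wright, and D. F. Walls, Phys. Rev. A **55**, 4318 (1997).

[5] I. Sh. Averbukh and N. F. Perelman, Phys. Lett. A **139**, 449 (1989).

[6] Y. Khodorkovsky, G. Kurizki, and A. Vardi, arXiv:0805.1832.

[7] C. Khripkov, A. Vardi, and D. Cohen, arXiv:1209.4498.

[8] H. Qiu, R. Zambrini, A. Polls, J. Martorell, and B. Juliá-Díaz, arXiv:1507.04872.

[9] H. Qiu, B. Juliá-Díaz, M. A. Garcia-March, and A. Polls, arXiv:1312.4436.

[10] X. Le, J. Peng, W. Zhang, and K. Zhang, arXiv:2611.27256.

[11] D. Mondal, L. F. Santos, and S. Sinha, arXiv:2602.16817.

[12] S. Ashhab and C. Lobo, Phys. Rev. A **66**, 013609 (2002).

[13] M. C. Tichy, J. F. Sherson, and K. Mølmer, arXiv:1204.5896.

[14] B. Juliá-Díaz, M. Guilleumas, M. Lewenstein, A. Polls, and A. Sanpera, arXiv:0902.3206.

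[15] A. Sinatra and Y. Castin, arXiv:cond-mat/9904353.

[16] A. B. Kuklov and J. L. Birman, arXiv:cond-mat/0008258.

[17] T. Holstein and H. Primakoff, Phys. Rev. **58**, 1098 (1940).

[18] M. Reed and B. Simon, *Methods of Modern Mathematical Physics I* (Academic Press, 1980), Theorems VIII.21 and VIII.25.

[19] S. Dusuel and J. Vidal, Phys. Rev. B **71**, 224420 (2005).

[20] E. U. Condon and G. H. Shortley, *The Theory of Atomic Spectra* (Cambridge University Press, 1935), Chap. III.

[21] F. Trimborn, D. Witthaut, and H. J. Korsch, Phys. Rev. A **77**, 043631 (2008).

[22] S. Raghavan, A. Smerzi, S. Fantoni, and S. R. Shenoy, Phys. Rev. A **59**, 620 (1999).
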